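\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}

\numberwithin{equation}{subsection}

\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\ul}{\underline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\limone}{R^1\varprojlim}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}

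\begin{document}

\title{Frobenius-linear traces and Witt-rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chatzistamatiou and R\"ulling that a
purely inseparable alteration between topological finite quotients preserves,
up to bounded torsion, the cohomology of $W\sO$ and of $W\omega$. The proof
uses neither the de Rham-Witt complex nor algebraic cycles. Their place is
taken by the observation that a trace map which commutes with Frobenius is
forced to commute with restriction to a smooth divisor.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

In characteristic $p$, the quotient of a smooth variety by a finite group need
not have rational singularities. Chatzistamatiou and R\"ulling \cite{CR12}
showed that the defect disappears if one passes to Witt vectors and neglects
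bounded torsion. Their vanishing theorem is the foundation of their theory of
Witt-rational singularities, since it allows one to test the definition on a
single quasi-resolution.

The aim of this note is to derive that theorem from the flatness of Frobenius
on a regular local ring.

\subsection{}
Fix a perfect field $k$ of characteristic $p>0$. Following \cite{CR12}, a
normal variety is called a \emph{finite quotient} if it is the target of a
finite surjective morphism with smooth source. It is called a
\emph{topological finite quotient} if it admits a finite, surjective and purely
inseparable morphism to a finite quotient. The definition of the Witt canonical
sheaf $W\omega_X=\varprojlim W_n\omega_X$ is recalled in \ref{duality}.

\begin{introthm}[Theorem~\ref{main}]\label{thm1}
Let $f:X\to Y$ be a purely inseparable alteration between topological finite
quotients. Then pullback and pushforward are isomorphisms
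\[
f^*:W\sO_{Y,\Q}\xr{\simeq}Rf_*W\sO_{X,\Q},\qquad
Rf_*W\omega_{X,\Q}\cong f_*W\omega_{X,\Q}[0]\xr{\simeq}W\omega_{Y,\Q}.
\]
\end{introthm}

Here the subscript $\Q$ means that sheaves annihilated by a single non-zero
integer are regarded as zero. For projective $f$ and quasi-projective $Y$ this
is \cite[Theorem~4.3.3]{CR12}. In particular, topological finite quotients have
Witt-rational singularities.

\subsection{}
We deduce Theorem~\ref{thm1} from a statement in which no torsion is neglected.

\begin{introthm}[Theorem~\ref{killing}]\label{thm2}
Let $S\xr{s}C\xr{\pi}B$ be morphisms of varieties, with $S$ and $B$ smooth, $s$
dominant, and $\pi$ proper and birational. Then
\[
s^*:R^i\pi_*W_n\sO_C\to R^i(\pi s)_*W_n\sO_S
\]
is zero for all $i,n\ge 1$.
\end{introthm}

The idea is the following. For $i\ge1$ the sheaf $R^i\pi_*W_n\sO_C$ is
supported in codimension $\ge i+1$. If $M$ is a coherent sheaf supported in
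codimension $\ge c\ge1$, then for reasons of depth the groups
$\mathrm{Ext}^j(M,W_n\sO_B)$ vanish for $j<c$. In the category of modules with
a Frobenius action they also vanish for $j=c$. This extra degree is used twice.
It shows that a trace $R\pi_*W_n\sO_C\to W_n\sO_B$ exists. It also makes up for
the loss of one in codimension on restriction to a smooth divisor, so that the
trace commutes with such a restriction. Locally on $B$, the graph of $\pi s$ is
reached from $S\times B$ by a chain of smooth divisors. Hence $s^*$ factors
through the sheaf $W_n\sO_B$.

A single alteration then leads from Theorem~\ref{thm2} to the assertion on
$W\sO$ in Theorem~\ref{thm1}. The assertion on $W\omega$ follows by coherent
duality.

\subsection{}
The proof in \cite{CR12}, which extends the method of \cite{CR11}, lets Chow
correspondences act on relative Hodge-Witt cohomology. It needs Ekedahl's
duality theory for the de Rham-Witt complex, pushforwards with supports, the
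cycle classes of Gros and refined intersection products. None of these occurs
below, and no result of \cite{CR12} is used. We do keep two of its general
tools: de Jong's alterations and, for $W\omega$ only, Grothendieck duality.
The action of correspondences, which is of independent interest, is not
recovered.

The earlier argument closest to ours is in \cite{CR15}, where the same authors
prove $Rf_*\sO_X=\sO_Y$ for projective birational morphisms of excellent
regular schemes. The plan of proving that a trace commutes with pullback, and
of reducing this to the case of a divisor, is found there, and
\cite[Theorem~1.4]{CR15} contains Theorem~\ref{thm2} for $n=1$ and $\pi s$
projective. That proof also works in mixed characteristic. It constructs a
fundamental class in $f^!\sO_Y$ from differential forms, follows it through
base change maps and a blow-up, and computes it on each component of the
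preimage of the divisor. The case $n=1$ does not formally imply the general
one, because a map which is zero on graded pieces need not be zero. What is new
here is that Frobenius makes both the construction and the computation
unnecessary, for all $n$ at once.

The property of Frobenius that we use is well known for $n=1$. It underlies
Smith's proof that $F$-rational rings are pseudo-rational \cite{Sm}, and our
construction of the trace is a derived form of her argument. For its
interpretation by perverse sheaves see \cite{BBLSZ}. Other treatments of traces
on Witt vectors are in \cite[4.1]{CR12} and \cite[Section~4]{BBP}. Finally,
Baudin \cite[Theorem~A]{Ba} has proved $R^if_*W\omega_{X,\Q}=0$, $i>0$, for
proper birational $f$ with smooth source and arbitrary target, by means of
rigid cohomology and arithmetic $\mathcal{D}$-modules. We do not use this
result.

\subsection{}
Section~1 contains the vanishing of Ext groups. In Section~2 we construct the
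trace and prove Theorem~\ref{thm2}. Theorem~\ref{thm1} is proved in Section~3,
first at finite level with a bound independent of $n$, and then in the limit.

\subsection{Notation and general conventions}
A variety is an integral separated $k$-scheme of finite type. An alteration
$C\to B$ is a proper, surjective and generically finite morphism of varieties.
Its degree is $[k(C):k(B)]$, and it is purely inseparable if this field
extension is. The empty set has infinite codimension.

\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}

\section{Frobenius modules}

\subsection{Witt vectors}

\subsubsection{}
For a variety $X$, the ringed space $W_nX=(|X|,W_n\sO_X)$ is a separated scheme
of finite type over $W_n(k)$, and the functor $W_n$ preserves proper morphisms
and finite morphisms \cite[Appendix~A]{LZ}. We write $[g]$ for the
Teichm\"uller lift of a function $g$, and $F$ for the ring endomorphism of
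$W_n\sO_X$ which raises each coordinate to the $p$-th power. The Verschiebung
$V$ satisfies $FV=VF=p$ and $[g]V(w)=V([g^p]w)$. There are exact sequences of
abelian sheaves
\begin{equation}\label{V-sequence}
0\to\sO_X\xr{V^{n-1}}W_n\sO_X\to W_{n-1}\sO_X\to0.
\end{equation}

\subsubsection{}
In Sections 1 and 2 we fix $n\ge1$. Let $\sA_X=W_n\sO_X[F]$ be the sheaf of
skew polynomial rings with $F\cdot w=F(w)\cdot F$. A \emph{Frobenius module} is
a sheaf of left $\sA_X$-modules, that is, a $W_n\sO_X$-module with an
$F$-semilinear endomorphism. The basic example is $W_n\sO_X$. We call a
Frobenius module \emph{coherent} if it is coherent over $W_n\sO_X$. We denote
by $D(X)$ the bounded below derived category of all Frobenius modules.

A morphism $h:S\to B$ of varieties gives a morphism of ringed spaces
$(S,\sA_S)\to(B,\sA_B)$. Thus we have a functor $Rh_*:D(S)\to D(B)$ and a
pullback $h^*:W_n\sO_B\to Rh_*W_n\sO_S$ in $D(B)$, both compatible with
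composition. As on any ringed space, injective modules are flasque. Hence
$Rh_*$, and $R\ul{\Gamma}_T$ for a closed subset $T$, agree with the usual
functors on the underlying abelian sheaves.

\subsection{Cohomology with supports}

\begin{lemma}\label{local}
Let $S$ be a smooth variety and $E\subset S$ a closed subset of codimension
$\ge c\ge1$.
\begin{enumerate}
\item $H^j_E(S,W_n\sO_S)=0$ for $j<c$.
\item Let $\xi\in H^c_E(S,W_n\sO_S)$ and $0\ne g\in\Gamma(S,\sO_S)$. If
$[g]F^e(\xi)=0$ for all $e\ge0$, then $\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds for $n=1$ because $S$ is Cohen-Macaulay, and follows in general from
\eqref{V-sequence}.

(2) Suppose first that $n=1$. Let $x\in E$ be a point of codimension $c$ in
$S$, with local ring $(R,\fm)$ and regular parameters $t_1,\dots,t_c$. The germ
$\xi_x$ lies in
\[
H^c_\fm(R)=\varinjlim_r R/(t_1^r,\dots,t_c^r),
\]
where the transition maps are injective. Represent it by $a$ modulo
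$J=(t_1^r,\dots,t_c^r)$. For $q=p^e$, the class $F^e(\xi_x)$ is represented by
$a^q$ modulo $J^{[q]}$, the ideal generated by the $q$-th powers of the elements
of $J$. The Frobenius of the regular ring $R$ is flat \cite{Ku}, so the
hypothesis gives
\[
g\in(J^{[q]}:a^q)=(J:a)^{[q]}\quad\text{for all }q.
\]
If $a\notin J$, then $g\in\bigcap_q\fm^q=0$, which is false. So $\xi_x=0$ for
all such $x$. Therefore $\xi$ comes from $H^c_{E'}(S,\sO_S)$ for a closed
subset $E'\subset E$ of codimension $\ge c+1$ in $S$. This group is zero by~(1).

Let $n>1$. By induction the image of $\xi$ in $H^c_E(S,W_{n-1}\sO_S)$ is zero,
so $\xi=V^{n-1}(\eta)$ with $\eta\in H^c_E(S,\sO_S)$. Then
\[
V^{n-1}\bigl(g^{p^{n-1}}F^e(\eta)\bigr)=[g]F^e(\xi)=0\quad\text{for all }e.
\]
By (1), $V^{n-1}$ is injective on $H^c_E(S,\sO_S)$. Hence $\eta=0$ by the case
$n=1$.
\end{proof}

\begin{proposition}\label{ext}
Let $h:S\to B$ be a morphism of varieties with $S$ smooth. Let $M$ be a
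coherent Frobenius module on $B$ which is supported in a closed subset $T$.
If $\codim_S h^{-1}(T)\ge c\ge1$, then
\[
\Hom_{D(B)}(M,Rh_*W_n\sO_S[j])=0\quad\text{for all }j\le c.
\]
\end{proposition}

\begin{proof}
Set $E=h^{-1}(T)$. Since $M$ is supported in $T$ and $\ul{\Gamma}_T$ preserves
injectives, we may replace $Rh_*W_n\sO_S$ by
\[
R\ul{\Gamma}_TRh_*W_n\sO_S=Rh_*R\ul{\Gamma}_EW_n\sO_S.
\]
By Lemma~\ref{local}(1), applied to the open subsets of $S$, this complex has
no cohomology in degrees $<c$, and its cohomology in degree $c$ is the sheaf
\[
H=h_*\sH^c_E(W_n\sO_S),\qquad
H(U)=H^c_{E\cap h^{-1}(U)}(h^{-1}(U),W_n\sO_S).
\]
This settles the case $j<c$. For $j=c$ we have to show that every morphism of
Frobenius modules $\varphi:M\to H$ is zero.

Let $U\subset B$ be an affine open with $h^{-1}(U)\ne\emptyset$. The generic
point of $S$ maps to $U\setminus T$. So there is a $g\in\Gamma(U,\sO_B)$ which
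vanishes on $T\cap U$ and satisfies $h^*g\ne0$. As $M$ is coherent, after
replacing $g$ by a power we have $[g]M(U)=0$. For $\mu\in M(U)$ and all $e\ge0$
we obtain
\[
[h^*g]F^e(\varphi(\mu))=\varphi([g]F^e(\mu))=0.
\]
Thus $\varphi(\mu)=0$ by Lemma~\ref{local}(2).
\end{proof}

\section{Trace and pullback}

\subsection{The trace of an alteration}
In degree zero the trace is the usual sum over conjugates.

\begin{lemma}\label{trace0}
Let $\pi:C\to B$ be an alteration of degree $m$ with $B$ normal. There is a
morphism of Frobenius modules $\tr_\pi:\pi_*W_n\sO_C\to W_n\sO_B$, compatible
with the restrictions $W_{n+1}\to W_n$, such that $\tr_\pi\circ\pi^*=m$. If
$\pi$ is purely inseparable, then also $\pi^*\circ\tr_\pi=m$.
\end{lemma}

\begin{proof}
Set $K=k(B)$ and $L=k(C)$. Let $L_s$ be the separable closure of $K$ in $L$,
let $p^e=[L:L_s]$, and let $\sigma_1,\dots,\sigma_r$ be the $K$-embeddings of
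$L$ into an algebraic closure $\bar K$. Then $m=p^er$. For $w\in W_n(L)$ define
\[
\tr_\pi(w)=p^e\sum_i\sigma_i(w)=V^e\Bigl(\sum_i\sigma_i(F^ew)\Bigr)
\in W_n(\bar K).
\]
Since $F^ew\in W_n(L_s)$, the last sum has separable and Galois invariant
coordinates. Hence $\tr_\pi(w)\in W_n(K)$. If $w$ is a section of
$\pi_*W_n\sO_C$ over an affine open $U$, then its coordinates are integral over
$\Gamma(U,\sO_B)$. So are those of $\tr_\pi(w)$, which therefore lie in
$\Gamma(U,\sO_B)$. All the stated properties can be read off from the first
expression for $\tr_\pi(w)$.
\end{proof}

\subsubsection{}\label{supports}
Let $\pi:C\to B$ be an alteration and $i\ge1$. The coherent Frobenius module
$R^i\pi_*W_n\sO_C$ is supported in the closed set
$T_i=\{b\in B\mid\dim\pi^{-1}(b)\ge i\}$. If $T_i$ is not empty, then
$\dim T_i+i\le\dim\pi^{-1}(T_i)\le\dim C-1$. Thus
\begin{equation}\label{codim}
\codim_BT_i\ge i+1.
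\end{equation}
In the truncation triangle in $D(B)$
\begin{equation}\label{triangle}
\pi_*W_n\sO_C\to R\pi_*W_n\sO_C\to M_\pi\to\pi_*W_n\sO_C[1],
\end{equation}
the complex $M_\pi$ is a finite successive extension of the
$R^i\pi_*W_n\sO_C[-i]$, $i\ge1$.

\begin{proposition}\label{trace}
Let $\pi:C\to B$ be an alteration of degree $m$. Assume that $B$ is smooth, or
that $B$ is normal and $\pi$ is finite. Then $\tr_\pi$ extends uniquely to a
morphism
\[
\Tr_\pi:R\pi_*W_n\sO_C\to W_n\sO_B\quad\text{in }D(B),
\]
and $\Tr_\pi\circ\pi^*=m$.
\end{proposition}

\begin{proof}
By \eqref{triangle} it is enough to show $\Hom_{D(B)}(M_\pi,W_n\sO_B[j])=0$ for
$j=0,1$. If $\pi$ is finite, then $M_\pi=0$. If $B$ is smooth, then
\eqref{codim} and Proposition~\ref{ext}, with $h=\id$ and $c=i+1$, give
\[
\Hom_{D(B)}(R^i\pi_*W_n\sO_C,W_n\sO_B[i+j])=0\quad\text{for }i\ge1,\ j\le1.
\qedhere
\]
\end{proof}

\subsection{Compatibility of trace and pullback}

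\begin{lemma}\label{compatible}
Consider a commutative square of varieties
\[
\xymatrix{C'\ar[r]^{g'}\ar[d]_{\pi'}&C\ar[d]^{\pi}\\ B'\ar[r]^{g}&B,}
\]
in which $B$ and $B'$ are smooth, and $\pi$ and $\pi'$ are proper and
birational. Assume that $g$ is smooth, or a closed immersion of codimension
one. Then
\begin{equation}\label{base-change}
g^*\circ\Tr_\pi=Rg_*(\Tr_{\pi'})\circ R\pi_*(g'^*)
\end{equation}
as morphisms $R\pi_*W_n\sO_C\to Rg_*W_n\sO_{B'}$ in $D(B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{trace0}, $\tr_\pi$ and $\tr_{\pi'}$ are inverse to the pullbacks
along $\pi$ and $\pi'$. So the two sides agree on $\pi_*W_n\sO_C$, and by
\eqref{triangle} their difference factors through $M_\pi$. Under either
assumption on $g$, \eqref{codim} implies $\codim_{B'}g^{-1}(T_i)\ge i$.
Proposition~\ref{ext}, with $c=i$, gives
\[
\Hom_{D(B)}(R^i\pi_*W_n\sO_C,Rg_*W_n\sO_{B'}[i])=0\quad\text{for }i\ge1.
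\]
Hence $\Hom_{D(B)}(M_\pi,Rg_*W_n\sO_{B'})=0$.
\end{proof}

\begin{thm}\label{killing}
Let $S\xr{s}C\xr{\pi}B$ be morphisms of varieties, with $S$ and $B$ smooth, $s$
dominant, and $\pi$ proper and birational. Set $h=\pi s$. Then
$s^*:R^i\pi_*W_n\sO_C\to R^ih_*W_n\sO_S$ is zero for all $i\ge1$.
\end{thm}

\begin{proof}
The assertion is local on $B$, so we may assume that there is an \'etale
morphism $B\to\A^d$. For $0\le j\le d$, its first $j$ coordinates define a
smooth morphism $B\to\A^j$. We view $S$ as a scheme over $\A^j$ via $h$. Let
$B_j$ be the connected component of $S\times_{\A^j}B$ which contains the graph
of $h$. It is smooth over $S$ of relative dimension $d-j$, and hence a smooth
variety. For dimension reasons $B_d$ is the graph itself. Thus $h$ factors as
\[
S=B_d\subset B_{d-1}\subset\dots\subset B_0\to B,
\]
where each inclusion is closed of codimension one and the last map is smooth.

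Let $U\subset B$ be a dense open over which $\pi$ is an isomorphism. The open
subset $B_j\times_BU$ of $B_j$ is not empty, because $h$ is dominant. Let $C_j$
be its closure in $B_j\times_BC$, with the reduced structure. Then $C_j\to B_j$
is a proper birational morphism of varieties. Moreover, $C_d$ is the image of
the closed immersion $(\id,s):S\to S\times_BC$. We obtain a commutative diagram
\[
\xymatrix{
S=C_d\ar[r]\ar[d]_{\id}&C_{d-1}\ar[r]\ar[d]&\cdots\ar[r]&
C_0\ar[r]\ar[d]&C\ar[d]^{\pi}\\
S=B_d\ar[r]&B_{d-1}\ar[r]&\cdots\ar[r]&B_0\ar[r]&B,}
\]
whose rows compose to $s$ and $h$. By Lemma~\ref{compatible}, the equality
\eqref{base-change} holds for each small square. Since pullback is compatible
with composition, it holds for the outer square, where it reads
\[
h^*\circ\Tr_\pi=R\pi_*(s^*):R\pi_*W_n\sO_C\to Rh_*W_n\sO_S.
\]
So $R\pi_*(s^*)$ factors through $W_n\sO_B$, which is concentrated in degree
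zero.
\end{proof}

Taking $s=\id$, and using Lemma~\ref{trace0} in degree zero, we get the smooth
case (cf.\ \cite{CR11}, \cite[Section~5]{CR12}).

\begin{corollary}
If $f:X\to Y$ is a proper birational morphism of smooth varieties, then
$f^*:W_n\sO_Y\to Rf_*W_n\sO_X$ is an isomorphism.
\end{corollary}

\section{Topological finite quotients}

\subsection{Witt vectors of finite length}

\begin{lemma}\label{cover}
Let $Y$ be a topological finite quotient and $L$ a finite purely inseparable
extension of $k(Y)$. There is a finite surjective morphism $Y'\to Y$ from a
smooth variety such that $k(Y)\subset L\subset k(Y')$.
\end{lemma}

\begin{proof}
By assumption there are finite surjective morphisms $Y\to Y_1\leftarrow Z$, the
first purely inseparable and the second with smooth source. Replacing $Z$ by a
suitable component, we may assume that it is a variety. For a large power $q$
of $p$ we have $L\subset k(Y_1)^{1/q}\subset k(Z)^{1/q}$. Let
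$Y'=(|Z|,\sO_Z^{1/q})$. It is finite over $Z$ and isomorphic to $Z$ as an
abstract scheme. So it is regular, and therefore smooth over the perfect field
$k$. The normalizations of $Y_1$ in $k(Z)^{1/q}$ and in $k(Y)$ are $Y'$ and
$Y$, respectively. Hence $Y'\to Y_1$ factors through a finite surjective
morphism $Y'\to Y$.
\end{proof}

\begin{proposition}\label{finite-O}
Let $f:X\to Y$ be a purely inseparable alteration between topological finite
quotients. Then $f^*:W_n\sO_Y\to f_*W_n\sO_X$ is injective, and there is an
integer $N\ge1$, independent of $n$, which kills its cokernel and
$R^if_*W_n\sO_X$ for all $i\ge1$.
\end{proposition}

\begin{proof}
Injectivity is clear, and $\deg f$ kills the cokernel by Lemma~\ref{trace0}.

By Lemma~\ref{cover} there are finite surjective morphisms $a:X'\to X$ and
$b:Y'\to Y$ from smooth varieties, with $k(Y)\subset k(X)\subset k(Y')$. These
inclusions define a morphism $\Spec k(Y')\to X\times_YY'$. Let $C$ be the
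reduced closure of its image. Then $\pi:C\to Y'$ is proper and birational, and
$C\to X$ is finite and surjective.

By de Jong's theorem \cite[Theorem~4.1]{dJ}, every variety over the perfect
field $k$ has an alteration with smooth source. Apply this to a reduced
irreducible component of $X'\times_XC$ which dominates $X$. We get a smooth
variety $S$ and a commutative diagram of alterations
\[
\xymatrix{
S\ar[r]^{s}\ar[d]_{t}&C\ar[r]^{\pi}\ar[d]&Y'\ar[d]^{b}\\
X'\ar[r]^{a}&X\ar[r]^{f}&Y.}
\]
For $i\ge1$ consider the pullback along $at$,
\[
R^if_*W_n\sO_X\to R^i(b\pi)_*W_n\sO_C\xr{s^*}R^i(b\pi s)_*W_n\sO_S.
\]
Since $b$ is finite, the second arrow is obtained by applying $b_*$ to the map
in Theorem~\ref{killing}. So the composition is zero. On the other hand,
Proposition~\ref{trace} applies to $t$ and to $a$, and
\[
\Tr_a\circ Ra_*(\Tr_t)\circ(at)^*=\deg(at).
\]
Therefore $\deg(at)$ kills $R^if_*W_n\sO_X$. We can take $N=[k(S):k(Y)]$.
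\end{proof}

\subsection{The Witt canonical system}

\subsubsection{}\label{duality}
Let $\rho:X\to\Spec k$ be a variety of dimension $d$. Set
$K_{X,n}=W_n(\rho)^!W_n(k)$ and $\mathbb{D}_X=R\sHom_{W_n\sO_X}(-,K_{X,n})$. We
use the following facts from Grothendieck duality \cite{Ha}, for bounded
complexes of $W_n\sO$-modules with coherent cohomology.
\begin{enumerate}
\item For a proper morphism $g:X\to Y$ there is a natural isomorphism
$Rg_*\mathbb{D}_X\cong\mathbb{D}_YRg_*$, compatible with composition. The same
holds for the closed immersions $W_nX\subset W_{n+1}X$, so $\mathbb{D}_X$ does
not depend on $n$. Here $W_n(k)$ is identified with
$pW_{n+1}(k)=\Hom_{W_{n+1}(k)}(W_n(k),W_{n+1}(k))$ by $1\mapsto p$.
\item The cohomology of $K_{X,n}$ lies in degrees $[-d,0]$. If $M$ is a
coherent module with $H^i_x(M)=0$ for all closed points $x$ and all $i<d$, then
$\mathbb{D}_X(M)$ is concentrated in degree $-d$ (local duality).
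\end{enumerate}
As in \cite[4.1]{CR12}, one sets $W_n\omega_X=H^{-d}(K_{X,n})$ and
$W\omega_X=\varprojlim W_n\omega_X$. The transition maps are dual to
\[
\ul{p}:W_n\sO_X\to W_{n+1}\sO_X,\qquad
(a_0,\dots,a_{n-1})\mapsto(0,a_0^p,\dots,a_{n-1}^p),
\]
the unique map whose composition with the restriction is multiplication by $p$.
For an alteration $f:X\to Y$, the dual of $f^*:W_n\sO_Y\to Rf_*W_n\sO_X$ is the
trace map $Rf_*K_{X,n}\to K_{Y,n}$ of duality theory. In degree $-d$ it gives
the pushforward
\[
f_*:f_*W_n\omega_X\to W_n\omega_Y,
\]
which is a morphism of projective systems.

The first assertion of the next lemma says that $X$ is Witt-Cohen-Macaulay in
the sense of Baudin; compare \cite{Ba} and \cite[Remark~3.5]{BBP}.

\begin{lemma}\label{CM}
Let $X$ be a topological finite quotient of dimension $d$. There is an integer
$m_X\ge1$ which kills $H^j(K_{X,n})$ for all $j\ne-d$ and all $n$, and which
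kills $\limone_n\Gamma(U,W_n\omega_X)$ for all affine opens $U\subset X$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is smooth. The map $\ul{p}$ is injective. By the
$V$-filtration, the abelian sheaves $W_n\sO_X$ and
$P=\operatorname{coker}(\ul{p})$ are successive extensions of copies of the
vector bundles $\sO_X$ and $F_*\sO_X/\sO_X$. So \ref{duality}(2) shows that
$K_{X,n}$ and $\mathbb{D}_X(P)$ are concentrated in degree $-d$. In particular
$W_{n+1}\omega_X\to W_n\omega_X$ is a surjection of coherent sheaves, and we can
take $m_X=1$.

In general, Lemma~\ref{cover} provides a finite surjective morphism $a:X'\to X$
from a smooth variety. The duals of $\tr_a$ and $a^*$ are morphisms
\[
K_{X,n}\to a_*K_{X',n}\to K_{X,n}
\]
with composition $\deg a$. They respect the transition maps, because $\tr_a$
and $a^*$ commute with restriction and hence with $\ul{p}$. By the smooth case
we can take $m_X=\deg a$.
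\end{proof}

\begin{proposition}\label{finite-omega}
Let $f:X\to Y$ be as in Proposition~\ref{finite-O}. There is a positive
integer, independent of $n$, which kills the kernel and the cokernel of
$f_*:f_*W_n\omega_X\to W_n\omega_Y$, and $R^if_*W_n\omega_X$ for all $i\ge1$.
\end{proposition}

\begin{proof}
Let $d=\dim X$, and consider
\[
R^if_*W_n\omega_X\xr{\alpha}R^{i-d}f_*K_{X,n}\xr{\beta}H^{i-d}(K_{Y,n}).
\]
The cone of $W_n\omega_X[d]\to K_{X,n}$ has at most $d$ non-zero cohomology
sheaves, each killed by $m_X$. Thus $m_X^d$ kills the kernel and the cokernel
of $\alpha$. The cone of $W_n\sO_Y\to Rf_*W_n\sO_X$ has at most $d+1$ non-zero
cohomology sheaves, each killed by the integer $N$ of
Proposition~\ref{finite-O}. Thus $N^{d+1}$ kills the cohomology of its dual,
and hence the kernel and the cokernel of $\beta$. For $i=0$ the composition
$\beta\alpha$ is the pushforward. For $i\ge1$ its target is killed by $m_Y$. So
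the integer $m_X^dN^{d+1}m_Y$ has the required property.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{limit}
Let $f:X\to Y$ be a morphism of varieties. Let $(E_n)$ be a projective system
of abelian sheaves on $X$ in which each $E_n$ is a coherent $W_n\sO_X$-module.
Suppose that an integer $N$ kills
\begin{enumerate}
\item $R^if_*E_n$ for all $i,n\ge1$, and
\item $\limone_n\Gamma(U,E_n)$ whenever $U$ is an affine open of $X$ or the
preimage of an affine open of $Y$.
\end{enumerate}
Then $N^3$ kills $R^if_*(\varprojlim E_n)$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Set $E=R\varprojlim E_n$. For every open $U\subset X$ there is the exact
sequence
\[
0\to\limone_nH^{i-1}(U,E_n)\to H^i(U,E)\to\varprojlim_nH^i(U,E_n)\to0.
\]
Taking $U$ affine, we see that the cohomology sheaves of $E$ are
$H^0(E)=\varprojlim E_n$, a sheaf $H^1(E)$ killed by $N$, and no others. Taking
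for $U$ the preimage of an affine open, we see that $N^2$ kills $R^if_*E$ for
$i\ge1$. We conclude by the exact sequence
\[
R^{i-2}f_*H^1(E)\to R^if_*(\varprojlim E_n)\to R^if_*E.\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $f:X\to Y$ be a purely inseparable alteration between topological finite
quotients. There is a positive integer which kills the kernels and the
cokernels of
\[
f^*:W\sO_Y\to f_*W\sO_X,\qquad f_*:f_*W\omega_X\to W\omega_Y,
\]
as well as $R^if_*W\sO_X$ and $R^if_*W\omega_X$ for all $i\ge1$.
\end{thm}

\begin{proof}
By Lemma~\ref{trace0}, both compositions of $f^*$ with $\varprojlim\tr_f$ equal
$\deg f$. The transition maps of $(\Gamma(U,W_n\sO_X))_n$ are surjective for
every open $U$. Together with Proposition~\ref{finite-O}, this shows that
Lemma~\ref{limit} applies to $E_n=W_n\sO_X$. This proves the assertions on
$W\sO$.

Let $\varphi:(f_*W_n\omega_X)_n\to(W_n\omega_Y)_n$ be the pushforward, and let
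$N$ be the integer of Proposition~\ref{finite-omega}. Multiplication by $N$ on
the source and on the target of $\varphi$ factors through the image of
$\varphi$. Hence there is a morphism of projective systems $\psi$ in the
opposite direction with $\psi\varphi=N^2$ and $\varphi\psi=N^2$. Applying
$\varprojlim$, we find that $N^2$ kills the kernel and the cokernel of
$f_*W\omega_X\to W\omega_Y$. Applying $\limone\Gamma(U,-)$ for an affine open
$U\subset Y$, and using Lemma~\ref{CM} for $Y$, we find that $N^2m_Y$ kills
$\limone_n\Gamma(f^{-1}(U),W_n\omega_X)$. Together with Lemma~\ref{CM} for $X$
and Proposition~\ref{finite-omega}, this shows that Lemma~\ref{limit} applies
to $E_n=W_n\omega_X$.
\end{proof}

This proves Theorem~\ref{thm1}. In \cite{CR12} the same natural maps are viewed
in the derived category of $W\sO_Y$-modules with the de Rham-Witt operators,
modulo bounded torsion. A morphism is invertible there if and only if the
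kernels and cokernels of the induced maps on cohomology sheaves are killed by a
non-zero integer. So Theorem~\ref{main} gives the isomorphisms in that category
as well.

\end{document}
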